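\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\sumodd}{\sum_{j\ \mathrm{odd}}}

\begin{document}

\title{Odd frequencies and the supremum of autoconvolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that $\|f\ast f\|_\infty\ge 1.3575$ for every nonnegative
function $f$ of integral 1 supported in $[-1/4,1/4]$. The best
previous bound was $1.2937$, and it is known that the optimal
constant is at most $1.5029$. The proof can be checked by hand. It
also gives the bound $1.23$ when $f$ is allowed to change sign.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal F$ be the class of probability densities on $\R$ which
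vanish outside $[-\frac14,\frac14]$. How flat can the autoconvolution
$$f\ast f(x)=\int f(t)f(x-t)\,dt$$
of such a density be? In other words, we ask for the value of
$$S=\inf_{f\in\mathcal F}\|f\ast f\|_\infty .$$
This constant was studied by Schinzel and Schmidt \cite{sch}, and by a
theorem of Cilleruelo, Ruzsa and Vinuesa \cite{crv} it governs the size
of the largest $B_2[g]$ set in $\{1,\dots,n\}$ when $g$ is large.

\medskip

Building on work of Yu \cite{yu}, Martin and O'Bryant \cite{martin}
proved that $S\ge 1.262$. Matolcsi and Vinuesa \cite{mv} obtained
$1.2748\le S\le 1.5098$, and estimated that the argument of
\cite{martin}, with its choice of kernel, stops at about $1.276$.
Cloninger and Steinerberger \cite{cs} reached $1.28$ by a large
computer search, and Ivanisvili and Xie \cite{ix} refined their
estimate slightly. The best lower bound we know of is $S\ge 1.2937$,
obtained by Kim and Pilanci \cite{kp} from a semidefinite program. In
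the other direction, step functions found by computer now give
$S\le 1.5029$; see \cite{ttt}, and \cite{kp} for a list of records.

\medskip

Section \ref{lower} contains our main result, a new lower bound for
$S$. It rests on a version of Parseval's inequality which involves the
odd frequencies only. In Section \ref{signed} we apply the same
argument to functions of variable sign. We do not determine $S$, but
the range of its possible values is reduced to
$$1.3575\le S\le 1.5029 ,$$
which removes about 30 percent of the previous gap.

\section{Notation}\label{notation}

Throughout, $f$ is a real integrable function supported in
$[-\frac14,\frac14]$, with $\int f=1$. We say so explicitly when we
need $f\ge0$. We may and do assume that $f$ is bounded. Indeed, if
$\phi$ is a smooth probability density supported in
$[-\varepsilon/4,\varepsilon/4]$, then replacing $f$ by
$(1+\varepsilon)(f\ast\phi)((1+\varepsilon)x)$ preserves all our
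hypotheses and multiplies $\|f\ast f\|_\infty$ by at most
$1+\varepsilon$.

\medskip

We work on the circle $\R/2\pi\Z$, and write
$\mean{g}=\frac1{2\pi}\int_{-\pi}^{\pi}g(\theta)\,d\theta$. Put
$$\alpha=\arccos\frac19=1.459455\ldots,\qquad
L=\frac{\pi}{2\alpha}<1.0763 .$$
Let $\mu$ be the image of $f(x)\,dx$ under the map $\theta=4\alpha x$.
It has total mass 1 and is supported in $[-\alpha,\alpha]$. We set
$$c_j=\int\cos j\theta\,d\mu(\theta),\qquad
s_j=\int\sin j\theta\,d\mu(\theta).$$
All sums run over positive integers. The function
$$H(\theta)=L\,(f\ast f)\Big(\frac{\theta}{4\alpha}\Big)
\qquad(|\theta|\le\pi),$$
extended periodically, is the density of $\mu\ast\mu$ with respect to
$d\theta/2\pi$. Hence
\begin{equation}\label{coef}
\mean{H}=1,\qquad \mean{He^{ij\theta}}=(c_j+is_j)^2 .
\end{equation}
The letter $N$ denotes any number with $N\ge L\|f\ast f\|_\infty$, so
that $|H|\le N$.

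\medskip

We write $T_n$ for the Chebyshev polynomials,
$T_n(\cos\psi)=\cos n\psi$. We will use the classical expansion
\begin{equation}\label{logsin}
-\log\Big|2\sin\frac\theta2\Big|=\sum_j\frac{\cos j\theta}{j}
\end{equation}
and its consequence
\begin{equation}\label{logcheb}
-\log|2(\cos\psi-\cos\psi')|=2\sum_n\frac{\cos n\psi\,\cos n\psi'}{n}.
\end{equation}
Both converge in $L^2$, so they can be integrated term by term against
measures which have bounded densities in the angle variables.

\section{A new lower bound}\label{lower}

We keep the outline of \cite{martin}, which is also that of \cite{mv}.
There one integrates the autoconvolution and the autocorrelation of $f$
against the same kernel and adds the results, so that the sine
coefficients of $f$ cancel. The sum is bounded from below by using the
support of $f$. It is bounded from above by using the Cauchy--Schwarz
inequality and $\|f\ast f\|_2^2\le\|f\ast f\|_\infty$. This last
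inequality is also one of the constraints in \cite{kp}. On our circle
its counterpart is
\begin{equation}\label{old}
\sum_j(c_j^2+s_j^2)^2\le\frac{N-1}{2}.
\end{equation}
(Fourth moments of this kind were used for $B_2[g]$ sets by Green
\cite{green}.)

\medskip

We depart from this outline in two ways. First, and most importantly,
we discard the even frequencies in \eqref{old}, and in exchange
multiply the right hand side by $N/2\approx0.73$. Second, we use two
different kernels, so that the sine coefficients contribute too. Our
kernels are logarithmic, and this allows us to estimate the resulting
quadratic forms explicitly.

\medskip

The first lemma exploits the nonnegativity of $N-H$, which was used by
Cilleruelo, Ruzsa and Trujillo \cite{crt}, in the discrete setting, to
bound individual Fourier coefficients.

\begin{lemma}\label{parseval}
If $f\ge0$, then
$$\sumodd(c_j^2+s_j^2)^2\le\frac{N(N-1)}4 .$$
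\end{lemma}

\begin{proof}
Let $\Delta(\theta)=H(\theta)-H(\theta+\pi)$. Its even Fourier
coefficients vanish and its odd ones are twice those of $H$. By
\eqref{coef} and Parseval's identity,
\begin{equation}\label{delta1}
\mean{\Delta^2}=8\sumodd(c_j^2+s_j^2)^2 .
\end{equation}
Since $\Delta(\theta)$ is the difference of the nonnegative numbers
$N-H(\theta+\pi)$ and $N-H(\theta)$, we have
\begin{equation}\label{delta2}
|\Delta(\theta)|\le 2N-H(\theta)-H(\theta+\pi).
\end{equation}
Also $|\Delta|\le N$, because $0\le H\le N$. Therefore
$\mean{\Delta^2}\le N(2N-2)$.
\end{proof}

The kernel against which we integrate $H$ is
$$w(\theta)=-\log\Big|2\sin\frac\theta2\Big|+0.3382-0.385\cos\theta
-0.02\cos2\theta+0.01\cos3\theta .$$

\begin{lemma}\label{kernel}
We have $w\ge0$, and consequently $\mean{wH}\le0.3382\,N$.
\end{lemma}

\begin{proof}
In the variable $y=\cos\theta$,
$$w=-\tfrac12\log(2-2y)+0.3582-0.415y-0.04y^2+0.04y^3,$$
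$$2(1-y)\frac{dw}{dy}=(1+3y)(0.17+0.16y-0.08y^2).$$
The quadratic factor increases on $[-1,1]$ and changes sign between
$-1$ and $-\frac13$. So the minimum of $w$ is attained at $y=-1$ or at
$y=-\frac13$. At the first point $w=0.6932-\log2>0$. At the second,
$w>0.4906-\frac12\log\frac83>0$. Finally, $\mean{w}=0.3382$ by
\eqref{logsin}.
\end{proof}

The next two lemmas deal with the quadratic forms
$$Q_s=\sum_j\frac{(-1)^{j-1}}{j}\,s_j^2,\qquad
Q_c=\sum_j\frac{2+(-1)^{j-1}}{j}\,c_j^2 .$$
The first of them has alternating signs, but it is nonnegative because
$\mu$ lives on less than half of the circle.

\begin{lemma}\label{sine}
We have $Q_s\ge0$. If $f\ge0$, then moreover
$$Q_s-0.265\,s_1^2+0.02\,s_2^2\ge-0.0002 .$$
\end{lemma}

\begin{proof}
For $\theta,\theta'\in[-\alpha,\alpha]$ put $t=\tan(\theta/2)$ and
$t'=\tan(\theta'/2)$, so that $|tt'|\le\frac45$. By \eqref{logsin},
shifted by $\pi$,
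\begin{align*}
\sum_j\frac{(-1)^{j-1}}j\sin j\theta\,\sin j\theta'
&=\frac12\log\frac{\cos((\theta-\theta')/2)}{\cos((\theta+\theta')/2)}\\
&=\frac12\log\frac{1+tt'}{1-tt'}
=\sum_{n\ \mathrm{odd}}\frac{(tt')^n}{n}.
\end{align*}
Writing $m_n=\int t^n\,d\mu$, we obtain
\begin{equation}\label{squares}
Q_s=\sum_{n\ \mathrm{odd}}\frac{m_n^2}{n}\ge m_1^2+\frac{m_3^2}3\ge0 .
\end{equation}

For the second claim consider
$$e(\theta)=\sin\theta-\tfrac16\sin2\theta-1.365\,t+0.365\,t^3 .$$
With $y=\cos\theta\in[\frac19,1]$ we have $t=\sin\theta/(1+y)$ and
$t^2=(1-y)/(1+y)$, and substitution gives
$$|e(\theta)|=\frac{\chi}{3}\,\Big|\big(y-\tfrac12\big)^2-0.06\Big|,
\qquad
\chi=\frac{y\sqrt{1-y^2}}{(1+y)^2}=\frac{|t|(1-t^2)}2\le\frac1{3\sqrt3}.$$
We check that $|e|<0.0041$ by considering three ranges.
\begin{itemize}
\item If $\frac19\le y\le0.15$, then $\chi\le y/(1+y)^2<0.114$, so
$|e|<0.114\cdot0.092/3<0.0041$.
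\item If $0.15\le y\le0.85$, then $|e|\le0.0625/(9\sqrt3)<0.0041$.
\item If $y=1-v$ with $0\le v\le0.15$, then $\chi\le\sqrt{2v}/4$, so
$|e|\le\sqrt{2v}\,(0.19-0.85v)/12$. This is largest at $v=19/255$,
where it equals $0.00407\ldots$
\end{itemize}
If $f\ge0$, then $\mu$ is a probability measure, and it follows that
$$|s_1|\le1.365|m_1|+0.365|m_3|+\tfrac16|s_2|+0.0041 .$$
Since
$$1.365^2+3\cdot0.365^2+\frac1{36\cdot0.02}+\frac{0.0041^2}{0.0002}
<3.74<\frac1{0.265},$$
the Cauchy--Schwarz inequality yields
$$0.265\,s_1^2\le m_1^2+\frac{m_3^2}3+0.02\,s_2^2+0.0002 ,$$
and \eqref{squares} completes the proof.
\end{proof}

The form $Q_c$ is a perturbed logarithmic energy, and we estimate it by
expanding around an arcsine distribution. Arcsine distributions also
appear, in other roles, in \cite{martin} and \cite{white}.

\begin{lemma}\label{cosine}
Let $E=Q_c-0.02\,c_2^2+0.02\,c_3^2$. Then
$$E-1.035\,c_1^2\ge0.8394\qquad\text{and}\qquad E-0.77\,c_1^2\ge0.92 .$$
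\end{lemma}

\begin{proof}
Let $\nu$ be the image of $\mu$ under $y=\cos\theta$. It is supported
in $[\frac19,1]$. Let $\nu_0$ be the arcsine probability measure of
this interval, and let $\eta=\nu-\nu_0$, a measure of total mass 0. We
use the two coordinates
$$z=\frac{9y-5}{4},\qquad \xi=2\,\frac{3y-1}{3y+1},$$
each of which maps $[\frac19,1]$ diffeomorphically onto $[-1,1]$. Under
$\nu_0$ the angle $\arccos z$ is uniformly distributed. As $f$ is
bounded, $|\nu|$ is at most a constant multiple of $\nu_0$. Thus our
measures have bounded densities with respect to both $\arccos z$ and
$\arccos\xi$, and \eqref{logcheb} applies in either coordinate. For
$n\ge1$ put
$$a_n=\int T_n(z)\,d\nu=\int T_n(z)\,d\eta,\qquad
D=\sum_n\frac{a_n^2}{n}.$$

Applying \eqref{logcheb} to the pairs $(\theta,\theta')$ and
$(\theta,\pi-\theta')$, we get
$$Q_c=\iint\Big(-\log|2(y-y')|+\frac12\log\big(2(y+y')\big)\Big)
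\,d\nu(y)\,d\nu(y').$$
Since $y-y'=\frac49(z-z')$, the first term contributes
$\log\frac94+2D$, again by \eqref{logcheb}. For the second we write
$$\log\big(2(y+y')\big)=\log\frac{20}9+k,\qquad
k=\log\Big(1+\frac25(z+z')\Big).$$
This gives
\begin{equation}\label{split}
Q_c=\frac12\log\frac{45}4+2D+\frac12\iint k\,d\nu_0\,d\nu_0
+\iint k\,d\nu_0\,d\eta+\frac12\iint k\,d\eta\,d\eta .
\end{equation}

We begin with the last integral. We have
$$\xi-\xi'=\frac{12(y-y')}{(3y+1)(3y'+1)},\qquad
1-\frac{\xi\xi'}4=\frac{6(y+y')}{(3y+1)(3y'+1)},$$
and a function of $y$ alone, or of $y'$ alone, has integral 0 against
$d\eta\,d\eta$. Let $b_n=\int T_n(\xi)\,d\eta$, so that $b_0=0$. The
first identity and \eqref{logcheb} show that
$$2\sum_n\frac{b_n^2}n=-\iint\log|y-y'|\,d\eta\,d\eta=2D,$$
and in particular $b_n^2\le nD$. The monomial $\xi^m$ is a convex
combination of $T_0(\xi),\dots,T_m(\xi)$, so
$(\int\xi^m\,d\eta)^2\le mD$. The second identity now gives
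\begin{equation}\label{quad}
\iint k\,d\eta\,d\eta
=-\sum_m\frac1{m4^m}\Big(\int\xi^m\,d\eta\Big)^2\ge-\frac D3 .
\end{equation}

Next, define $\rho=\rho(z')\in(0,1)$ by $\rho+1/\rho=5+2z'$. As
$5+2z'\ge3$, we have $\rho<\frac25$. Up to a function of $z'$ alone,
$k$ is equal to
$$\log(1+2\rho z+\rho^2)=2\sum_n\frac{(-1)^{n-1}}n\rho^nT_n(z).$$
Hence, for some constant $\gamma_0$,
\begin{equation}\label{potential}
\int k\,d\nu_0(y')=-\gamma_0+2\sum_n(-1)^{n-1}\gamma_nT_n(z),
\qquad \gamma_n=\frac1n\int\rho^n\,d\nu_0 .
\end{equation}
In particular,
\begin{equation}\label{decay}
0<n\gamma_n\le2\gamma_2\,(2/5)^{n-2}\qquad(n\ge2).
\end{equation}
In the Appendix we verify that
\begin{equation}\label{gammas}
\gamma_0<0.1017,\qquad0.2339<\gamma_1<0.2347,\qquad\gamma_2<0.0309 .
\end{equation}
By \eqref{split}, \eqref{quad} and \eqref{potential},
\begin{equation}\label{qc}
Q_c\ge\frac12\log\frac{45}4-\frac{\gamma_0}2
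+2\sum_n(-1)^{n-1}\gamma_na_n+\frac{11}6\sum_n\frac{a_n^2}n ,
\end{equation}
and the constant term here exceeds $1.15933$.

It remains to bring in $c_1,c_2,c_3$. Expanding $T_j((5+4z)/9)$ in
Chebyshev polynomials of $z$, we find
$$c_1=\frac{5+4a_1}9,\qquad c_2=\frac{-15+80a_1+16a_2}{81},$$
$$c_3=\frac{-235+420a_1+480a_2+64a_3}{729}.$$
In $c_3^2$ we drop the square of the nonconstant part, and in $c_2^2$
we use $(80a_1+16a_2)^2\le96(80a_1^2+16a_2^2)$. The result is
$$0.02(c_3^2-c_2^2)\ge0.00139-d_1a_1-d_2a_2-d_3a_3
-0.024a_1^2-0.005a_2^2,$$
with $d_1=0.00011\ldots$, $d_2=0.00702\ldots$ and $d_3=0.00113\ldots$
Adding this to \eqref{qc}, we obtain
$$E\ge1.1607+\sum_nl_na_n+1.8\,a_1^2+0.91\,a_2^2
+\frac{11}6\sum_{n\ge3}\frac{a_n^2}n,$$
where, by \eqref{decay} and \eqref{gammas}, the constants $l_n$ satisfy
$$0.4676<l_1<0.4694,\qquad|l_2|<0.069,\qquad
n|l_n|\le0.05\,(2/5)^{n-3}\quad(n\ge3).$$
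We complete the square in each $a_n$ with $n\ge2$. The terms with $n=2$
contribute at least $-0.069^2/3.64>-0.00131$. Those with $n\ge3$
contribute at least
$$-\frac3{22}\sum_{n\ge3}nl_n^2\ge
-\frac1{22}\cdot\frac{0.05^2}{1-0.16}>-0.00014 .$$
Thus $E\ge1.1592+l_1a_1+1.8\,a_1^2$. Since
$c_1^2=(25+40a_1+16a_1^2)/81$, we conclude that
\begin{align*}
E-1.035\,c_1^2&\ge0.83975-0.044|a_1|+1.59\,a_1^2>0.8394,\\
E-0.77\,c_1^2&\ge0.9215-0.09|a_1|+1.64\,a_1^2>0.92 .\qedhere
\end{align*}
\end{proof}

We can now put the four lemmas together.

\begin{theorem}\label{main}
Every $f\in\mathcal F$ satisfies $\|f\ast f\|_\infty\ge1.3575$.
\end{theorem}

\begin{proof}
Suppose that $\|f\ast f\|_\infty<1.3575$. Since $L<1.0763$, we can take
$N=1.4611$. For odd $j$ define
$$u_1=1.35,\qquad u_3=\frac23+0.01,\qquad u_j=\frac2j\quad(j\ge5).$$
These are the cosine coefficients of our second kernel, which differs
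from $\log|\cot(\theta/2)|$ by a trigonometric polynomial. We have
$$\sumodd u_j^2=1.35^2+\Big(\frac23+0.01\Big)^2+\frac{\pi^2}2-\frac{40}9
=2.77073\ldots<1.6646^2 .$$
We estimate in two ways the quantity
\begin{equation}\label{defI}
I=\sumodd u_j(c_j^2+s_j^2)+\mean{wH}-0.3382 .
\end{equation}

By \eqref{coef} and \eqref{logsin},
\begin{align*}
\mean{wH}-0.3382={}&\sum_j\frac{c_j^2-s_j^2}{j}-0.385(c_1^2-s_1^2)\\
&-0.02(c_2^2-s_2^2)+0.01(c_3^2-s_3^2).
\end{align*}
Collecting the cosine terms and the sine terms, we get
\begin{equation}\label{identity}
I=\big(E-1.035\,c_1^2\big)+\big(Q_s-0.265\,s_1^2+0.02\,s_2^2\big).
\end{equation}
Lemmas \ref{sine} and \ref{cosine} therefore give $I\ge0.8392$.

On the other hand, by the Cauchy--Schwarz inequality and Lemmas
\ref{parseval} and \ref{kernel},
\begin{align*}
I&\le0.8323\sqrt{N(N-1)}+0.3382\,(N-1)\\
&<0.68317+0.15595=0.83912 .
\end{align*}
This contradiction proves the theorem.
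\end{proof}

\bigskip

{\bf Remark.} Let $A\subset\{1,\dots,n\}$ be a nonempty $B_2[g]$ set,
so that each integer is the sum of at most $2g$ ordered pairs from $A$.
Cut $[-\frac14,\frac14]$ into $n$ equal intervals, and let $f$ be
$2n/|A|$ on those indexed by $A$ and 0 on the others. Then
$f\in\mathcal F$, and $f\ast f$ is piecewise linear with values at most
$4gn/|A|^2$ at its nodes. Theorem \ref{main} thus implies
$$|A|\le\sqrt{2.947\,gn}$$
for all $g$ and $n$. The bound of \cite{kp} gives $3.092$ in place of
$2.947$. For $g\ge4$ our estimate is also stronger than White's
asymptotic bound $|A|^2\le(1+o(1))(2g-1)n/0.5746\ldots$ from
\cite{white}.

\medskip

{\bf Remark.} Matolcsi and Vinuesa \cite{mv} suggested on numerical
grounds that $S\approx1.5$, and this remains open. Our parameters are
not exactly optimal. However, rough calculations, which we have not
made rigorous, indicate that changing $\alpha$ and the two kernels will
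not take the present argument much beyond $1.36$.

\section{Functions of variable sign}\label{signed}

It was observed in \cite{mv} that there are step functions with
integral 1, taking some negative values, for which
$\|f\ast f\|_\infty=1.45810\ldots$ As for lower bounds, the theorem of
White \cite{white} holds for all real functions. In our normalization
it states that $\|f\ast f\|_2^2>1.149$, which implies
$\|f\ast f\|_\infty>1.07$. We are not aware of a better bound in the
literature. In Section \ref{lower} the sign of $f$ was used only in
Lemma \ref{parseval} and in the second half of Lemma \ref{sine}, and
the argument is easily adapted.

\begin{theorem}\label{real}
If $f$ is a real integrable function supported in
$[-\frac14,\frac14]$ and $\int f=1$, then
$\|f\ast f\|_\infty\ge1.23$.
\end{theorem}

\begin{proof}
Suppose not. Then we can take $N=1.324$. Relations \eqref{delta1} and
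\eqref{delta2} still hold, and $|\Delta|\le2N$. Hence
$$\Delta(\theta)^2\le2N\big(2N-H(\theta)-H(\theta+\pi)\big).$$
If $H(\theta)=0$ or $H(\theta+\pi)=0$, then the left hand side is at
most $N^2$ while the right hand side is at least $2N^2$. Since $H$
vanishes for $2\alpha<|\theta|\le\pi$, this happens on two disjoint
arcs, each of normalized length $1-2\alpha/\pi>0.07$. Thus
$\mean{\Delta^2}\le4N(N-1)-0.14N^2$, and
$$\sumodd(c_j^2+s_j^2)^2\le\frac{N(N-1)}2-\frac{0.07N^2}{4}<0.429^2 .$$

Define $I$ by \eqref{defI}, but with $u_1=1.615$ in place of $1.35$.
This adds $0.265(c_1^2+s_1^2)$ to \eqref{identity}. By Lemma
\ref{cosine} and the first half of Lemma \ref{sine},
$$I=\big(E-0.77\,c_1^2\big)+Q_s+0.02\,s_2^2\ge0.92 .$$
Now $\sum u_j^2=3.55646\ldots<1.886^2$, so the Cauchy--Schwarz
inequality and Lemma \ref{kernel} give
$$I\le1.886\cdot0.429+0.3382\cdot0.324<0.919,$$
a contradiction.
\end{proof}

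\section*{Appendix}

We verify the numerical bounds \eqref{gammas}. Put $z=\cos\psi$ and
$z'=\cos\psi'$. By \eqref{potential}, for every $n\ge0$ the number
$(-1)^{n-1}\gamma_n$ is the mean value of $k\cos n\psi$ over $\psi$ and
$\psi'$. We have
$$k=\sum_m\frac{(-1)^{m-1}}{m5^m}
\Big(2\cos\frac{\psi+\psi'}2\Big)^m\Big(2\cos\frac{\psi-\psi'}2\Big)^m,$$
and the series converges uniformly. Reading off the coefficient of
$e^{in\psi}$ gives
$$\gamma_n=\sum_{\substack{m\ge\max(n,1)\\ m\equiv n\ (\mathrm{mod}\ 2)}}
\frac1{m5^m}\binom{m}{(m+n)/2}^2 .$$
When $m$ is replaced by $m+2$, the binomial coefficient is multiplied
by
$$\frac{4(m+1)(m+2)}{(m+2)^2-n^2},$$
which is at most 4 if $n\le2$. For these $n$ each term is therefore at
most $16/25$ of the previous one, and the remainder after any term is
at most $16/9$ of that term. The first six terms and their sums,
truncated to six decimals, are as follows.

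\medskip

\begin{center}
\begin{tabular}{c|ccc}
term & $n=0$ & $n=1$ & $n=2$\\ \hline
1 & 0.080000 & 0.200000 & 0.020000\\
2 & 0.014400 & 0.024000 & 0.006400\\
3 & 0.004266 & 0.006400 & 0.002400\\
4 & 0.001568 & 0.002240 & 0.001003\\
5 & 0.000650 & 0.000903 & 0.000451\\
6 & 0.000291 & 0.000397 & 0.000214\\ \hline
sum & 0.101176 & 0.233940 & 0.030469
\end{tabular}
\end{center}

\medskip

\noindent The three remainders are positive and less than $0.00052$,
$0.00071$ and $0.00039$ respectively. This proves \eqref{gammas}.

\end{document}
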